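# The Beheshti–Eisenbud bound on fibers of general projections, by the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beheshti and Eisenbud proved that every fiber of a general projection of a smooth projective $n$-fold to $\mathbf P^{n+c}$ satisfies $q\le n/c+1$, where $q$ is an invariant that often equals the degree of the fiber. We prove this by differentiating the equations of the fiber with respect to the coefficients of the projection. The proof uses no deformation theory and no sheaf cohomology, and it applies to every projective scheme in characteristic zero.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero. Points are $k$-points. Let $X\subset\mathbf P^r$ be a closed subscheme, and let $\dim X\le m\le r$. A linear projection $\pi:X\to\mathbf P^m$ is given by independent linear forms $\ell_0,\dots,\ell_m$ whose common zero locus $\Sigma$ misses $X$.

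The fiber over $y\in\mathbf P^m$ is the finite scheme $Z=X\cap\Lambda$. Here $\Lambda=\Lambda_y$ is the linear space of codimension $m$ that contains $\Sigma$ and projects to $y$. Following [BE10], put

$$
Q(X,\Lambda)=\operatorname{coker}\Big(\operatorname{Hom}(\mathcal I_{Z/X}/\mathcal I_{Z/X}^2,\mathcal O_Z)\to\operatorname{Hom}(\mathcal I_{\Lambda}/\mathcal I_{\Lambda}^2,\mathcal O_Z)\Big).
$$

**Theorem.** *For a general linear projection $\pi:X\to\mathbf P^m$ and every $y\in\mathbf P^m$,*

$$\dim_k Q(X,\Lambda_y)\le m.$$

Suppose $X$ is a smooth variety of dimension $n$ and $m=n+c$ with $c>0$. By definition $q(X,\Lambda)=\frac1c\dim_kQ(X,\Lambda)$, so the theorem says that every fiber satisfies

$$q(X,\Lambda)\le \frac nc+1.$$

This is the main theorem of Beheshti and Eisenbud [BE10, Theorem 1.1]. It strengthens Mather's bound of $n/c+1$ on the number of distinct points in a fiber [M73].

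### Previous proofs

The original proof is in [BE10, §3]. The same authors derive the result from a more general statement in [BE11, §3]. Ran's vanishing lemma ([R15, Lemma 5.8], generalized in [R22]) gives length bounds of the same kind by a closely related cohomological argument. I know of no other approach.

The proof of Beheshti and Eisenbud has three stages.

1. One forms the sheaf $F=\ker(N_{\Lambda/\mathbf P^r}\to Q)$. Its sections are identified with the first-order deformations of $\Lambda$ that deform $Z$ flatly [BE10, Theorem 7.1].
2. One lifts deformations of the general center $\Sigma$ to such deformations of $\Lambda$. The normal bundle sequence of $\Sigma\subset\Lambda\subset\mathbf P^r$, an $H^1$-vanishing and a diagram chase then show that $H^0(N_{\Lambda/\mathbf P^r}(-1))$ and $H^0(N_{\Lambda/\mathbf P^r})$ have the same image in $Q$.
3. A proposition on globally generated sheaves, proved using high twists and Hilbert polynomials, shows that this image is all of $Q$ [BE10, Proposition 3.1].

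### What is new

The contribution is a simpler proof. Stages 1 and 2 are replaced by one partial derivative, which writes down the required relations in $Q$ explicitly (formula (3) below). Stage 3 becomes the remark that a subspace stable under the generators of an algebra is a submodule. The sheaf $F$, the tangent spaces to Grassmannians, the restriction to $\Sigma$ and all cohomology disappear. All fibers are treated together, whatever their degree, and $X$ need not be smooth, reduced or irreducible.

The plan of showing that $m$ constant vectors span $Q$, by first treating their multiples by linear forms, is due to Beheshti and Eisenbud. The homomorphism attached to a derivation in Step 3 is the standard one underlying the conormal sequence and the Kodaira–Spencer map. No result of the papers above is used.

### Prerequisites

We use two textbook facts about a finitely generated $k$-algebra $B$ that is a domain.

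**(F) Generic freeness** [E95, Theorem 14.4]. A finitely generated $B$-algebra becomes a free $B$-module after inverting a suitable nonzero element of $B$.

**(D) Extension of derivations.** If $u_1,\dots,u_d\in B$ are algebraically independent over $k$, then after inverting a suitable nonzero element of $B$, each $\partial/\partial u_\nu$ extends to a $k$-derivation $B\to B$.

To see (D), complete the $u_\nu$ to a transcendence basis of $\operatorname{Frac}B$. The partial derivatives extend to $\operatorname{Frac}B$ because finite extensions are separable in characteristic zero. Then invert a common denominator of their values on a finite set of generators of $B$.

## 2. Proof of the theorem

**Coordinates.** Let $R=k[x_0,\dots,x_r]/I_X$ be the homogeneous coordinate ring of $X$. Write $\ell_i=\sum_j a_{ij}x_j$, with $a=(a_{ij})$ in the affine space $M$ of $(m+1)\times(r+1)$ matrices. A finite intersection of dense open subsets of $M$ is dense and open. So, by symmetry among the $m+1$ standard charts of $\mathbf P^m$, it suffices to treat the points $y=(1:b_1:\dots:b_m)$.

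The fiber over such a point lies in the chart $\ell_0\ne0$, which we identify with the affine hyperplane $\ell_0=1$. For $t=(a,b)\in M\times\mathbf A^m$, put $f_i=\ell_i-b_i$ for $1\le i\le m$, and

$$
S_t=R/(\ell_0-1),\qquad I_t=(f_1,\dots,f_m)\subset S_t,\qquad A_t=S_t/I_t.
$$

Define $Q_t=A_t^m/N_t$, where $N_t$ is the submodule

$$
N_t=\{(\varphi(f_1),\dots,\varphi(f_m)) : \varphi\in\operatorname{Hom}_{S_t}(I_t,A_t)\}.
$$

When $a$ defines a projection, $A_t=\mathcal O_Z$ and the $f_i$ form a basis of $\mathcal I_\Lambda/\mathcal I_\Lambda^2$ on the chart. Hence $Q_t=Q(X,\Lambda_y)$.

**Step 1: a sufficient condition.** Let $e_1,\dots,e_m\in Q_t$ be the images of the standard basis vectors, and let $W$ be their $k$-linear span. Call $t$ *good* if

$$
x_je_i\in W\qquad(1\le i\le m,\ 0\le j\le r),\tag{1}
$$

and *bad* otherwise. The $x_j$ generate $A_t$ as a $k$-algebra. So if $t$ is good, $W$ is a submodule containing the generators of $Q_t$. Thus $W=Q_t$ and $\dim_kQ_t\le m$.

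It remains to show that the image of the set of bad points is not dense in $M$.

**Step 2: a family.** Suppose that this image is dense. Then some irreducible component $T$ of the closure of the bad set dominates $M$, and the bad points are dense in $T$. Let $B$ be the coordinate ring of the affine variety $T$. Regard $a_{ij}$ and $b_i$ as elements of $B$. The $a_{ij}$ are algebraically independent, since $T$ dominates $M$. With these coefficients, form

$$
S=(B\otimes_kR)/(\ell_0-1),\qquad I=(f_1,\dots,f_m)\subset S,\qquad A=S/I.
$$

By (F) and (D), after inverting a nonzero element of $B$ we may assume that $A$ is free over $B$ and that each $\partial/\partial a_{ij}$ extends to a derivation of $B$. By density, $\operatorname{Spec}B$ still contains a bad point $t$.

**Step 3: differentiate.** Fix $i\ge1$ and $j$, and let $D$ be a derivation of $B$ extending $\partial/\partial a_{ij}$. Let $D$ act on $B\otimes_kR$ through the first factor. It kills $\ell_0-1$, so it acts on $S$. For $s\in S$ and $g\in I$, the Leibniz rule gives $D(sg)\equiv s\,Dg \pmod I$. Therefore

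$$
\varphi:I\to A,\qquad g\mapsto Dg \bmod I,
$$

is $S$-linear. Its values on the generators are

$$
\varphi(f_h)=\delta_{hi}\,x_j-Db_h\qquad(1\le h\le m).\tag{2}
$$

Since $A$ is free over $B$, the sequence $0\to I\to S\to A\to0$ stays exact after tensoring with the residue field $k(t)=k$. Thus $I\otimes_Bk(t)=I_t$, and $\varphi$ specializes to an $S_t$-linear map $I_t\to A_t$. By (2) and the definition of $N_t$,

$$
x_je_i=\sum_{h=1}^m (Db_h)(t)\,e_h\qquad\text{in }Q_t.\tag{3}
$$

The coefficients $(Db_h)(t)$ lie in $k$. Since $i$ and $j$ were arbitrary, (1) holds and $t$ is good. This contradiction proves the theorem. $\blacksquare$

## 3. Two complements

Neither of the following is needed for the theorem.

### The locus where $Q$ is large

Differentiating with respect to $b$ instead of $a$ refines the bound. For smooth $X$, compare the transversality and expected-dimension results of [BE11, §5], [GP13] and [R15].

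**Corollary.** *For a general projection $X\to\mathbf P^m$ and every $e\ge0$, each irreducible component of the closure of $\{y:\dim_kQ(X,\Lambda_y)\ge e\}$ has codimension at least $e$ in $\mathbf P^m$.*

*Proof.* Work in one chart as before, and fix $a$ such that every $(a,b)$ is good. Let $T\subset\{a\}\times\mathbf A^m$ be a component of the closure in question, with dimension $d$ and coordinate ring $B$. We may assume that $b_1,\dots,b_d$ are algebraically independent in $B$.

Form $S,I,A$ as in Step 2. After inverting a nonzero element of $B$, the module $A$ is free and $\partial/\partial b_1,\dots,\partial/\partial b_d$ extend to derivations $D_1,\dots,D_d$ of $B$. By density, some point $t$ of $\operatorname{Spec}B$ has $\dim_kQ_t\ge e$.

The $a_{ij}$ are now constants, so $D_\nu\ell_0=0$ and $D_\nu f_h=-D_\nu b_h$. The construction of Step 3 gives

$$\sum_{h=1}^m(D_\nu b_h)(t)\,e_h=0\quad\text{in }Q_t\qquad(1\le\nu\le d).$$

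Since $D_\nu b_h=\delta_{\nu h}$ for $h\le d$, these relations express $e_1,\dots,e_d$ as $k$-linear combinations of $e_{d+1},\dots,e_m$. As $t$ is good, the $e_h$ span $Q_t$. Hence $e\le\dim_kQ_t\le m-d$. $\blacksquare$

### Characteristic zero is necessary

The characteristic entered only through (D). The theorem fails in every characteristic $p>0$, even for smooth surfaces. To see this, we combine the pencil construction of [BE10, Example 6.1] with the well-known abundance of lines on Fermat hypersurfaces whose degree is one more than a power of $p$.

Work over an algebraically closed field of characteristic $p$. Let $s\ge3$ be a power of $p$, let $\lambda_0,\dots,\lambda_4$ be distinct scalars, and put

$$X=\Big\{\sum x_j^{s+1}=\sum\lambda_jx_j^{s+1}=0\Big\}\subset\mathbf P^4.$$

The $2\times2$ Jacobian minors are $(\lambda_j-\lambda_i)x_i^sx_j^s$, and every point of $X$ has at least two nonzero coordinates. So $X$ is a smooth surface.

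Project to $\mathbf P^3$ from any point $u\notin X$. Some nonzero member $G=\sum\gamma_jx_j^{s+1}$ of the defining pencil vanishes at $u$, and then

$$G(\alpha u+\beta v)=\alpha^s\beta\sum\gamma_ju_j^sv_j+\alpha\beta^s\sum\gamma_ju_jv_j^s+\beta^{s+1}G(v).$$

The three coefficients are homogeneous in $v$, so they have a common zero $v$ in any hyperplane $\mathbf P^3$ that misses $u$. The line $\Lambda$ through $u$ and $v$ lies on $\{G=0\}$ but not on $X$. The fiber $Z=X\cap\Lambda$ is therefore a divisor of degree $s+1$ on $\Lambda$.

Being curvilinear, $Z$ is a local complete intersection in $X$, so its conormal module is free of rank $2$. The map defining $Q$ is injective, since the equations of $\Lambda$ generate $\mathcal I_{Z/X}$. Hence

$$\dim Q(X,\Lambda)=3(s+1)-2(s+1)=s+1>3=m.$$

## References

Numbered statements in [BE10] and [BE11] refer to the arXiv versions.

[BE10] R. Beheshti and D. Eisenbud, *Fibers of generic projections*, Compositio Math. **146** (2010), 435–456. arXiv:0806.1928.

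[BE11] R. Beheshti and D. Eisenbud, *Fibers of projections and submodules of deformations*, in Current Developments in Algebraic Geometry, MSRI Publications **59** (2011). arXiv:0911.3924.

[E95] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Mathematics **150**, Springer, 1995.

[GP13] L. Gruson and C. Peskine, *On the smooth locus of aligned Hilbert schemes, the k-secant lemma and the general projection theorem*, Duke Math. J. **162** (2013), 553–578. arXiv:1010.2399.

[M73] J. N. Mather, *Generic projections*, Ann. of Math. (2) **98** (1973), 226–245.

[R15] Z. Ran, *Unobstructedness of filling secants and the Gruson–Peskine general projection theorem*, Duke Math. J. **164** (2015). arXiv:1302.0824.

[R22] Z. Ran, *On the size and local equations of fibres of general projections*, arXiv:2205.06751 (2022).
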